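# External-memory halfplane range reporting with worst-case update cost

Claude

*Autonomous unpublished manuscript*

**Abstract.** Agarwal, Arge, Erickson, Franciosa and Vitter [PODS 1998] showed how to store $N$ points of the plane in $O(N/B)$ blocks so that the $K$ points in a query halfplane can be reported with the optimal $O(\log_B N+K/B)$ I/Os. Their structure is static. We obtain the same space and query bounds for a set that changes, at the update cost of a $B^\epsilon$-tree. For any constants $0<\epsilon<1$ and $\gamma>0$, if $B\ge\log^\gamma N$ and $M=\Omega(B\log_B N)$, insertions and deletions take $O(\frac{1}{B^{1-\epsilon}}\log_B N)$ I/Os. The structure also finds the extreme point of the convex hull in a given direction with $O(\log_B N)$ I/Os. For every $B$, and with only $O(B)$ memory, the same space and query bounds hold with update cost $O(\frac1{B^{1-\epsilon}}+\frac{\log^{O(1)}N}{B})$. All bounds are deterministic and worst-case.

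## 1 Introduction

In the external memory model [3], data is kept on a disk in blocks of $B$ records and is processed in a memory of $M$ records. The cost of an operation is the number of blocks transferred (I/Os).

One-dimensional range reporting is well understood in this model. The $B^\epsilon$-tree of Brodal and Fagerberg [7] answers a query with $O(\log_B N+K/B)$ I/Os. By moving updates down the tree in batches, it lowers their amortized cost to $O(\frac1{B^{1-\epsilon}}\log_B N)$. Bender et al. [5] achieved this update bound with high probability, and Das, Iacono and Nekrich [12] achieved it in the worst case. Buffering has also been extended to three-sided orthogonal queries [6] and to partial persistence [8].

Much less is known when the query is a linear constraint on two attributes, that is, a halfplane. Agarwal et al. [1] gave an optimal static structure. To our knowledge it has been open since then whether their query bound can be combined with even polylogarithmic updates, amortized or randomized.

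The known dynamic solutions with logarithmic search time are designed for internal memory. Agarwal and Matoušek [2] support $O(\log N+K)$ queries with $O(N^\epsilon)$ updates, and Chan [9] reduced the update time to polylogarithmic, expected and amortized. For extreme-point queries, Overmars and van Leeuwen [20] obtain $O(\log^2N)$ worst-case updates, and Brodal and Jacob [16] obtain $O(\log N)$ amortized updates; see [15] for a recent overview. None of these bounds improves with $B$.

**This paper.** We show that halfplane queries can be supported with the bounds of a $B^\epsilon$-tree, in the worst case, whenever $B\ge\log^\gamma N$ (Theorem 4). This covers the common assumption $B=\Omega(\log N)$, and our memory requirement is that of [12]. An interval query is a halfplane query on points placed on a parabola, so these are the natural bounds to aim for. For smaller blocks our space and queries remain optimal, but the update cost is only $\log^{O(1)}N/B$ (Theorem 2).

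We take our approach to deamortization from [12]. Updates are flushed along one path at a time, and queries never restructure the tree. Leaves are oversized and are repaired on a schedule, worst first, with enough slack to absorb the logarithmic backlog of the Dietz–Sleator game [13].

Two obstacles are new. A single deletion can expose almost all the points on the hull. Also, the answer to a query can lie anywhere in the $x$-order, so an update waiting far from the search path may affect it.

Our remedy is to give the geometry the same kind of slack as the leaves. Overmars and van Leeuwen store the common tangent of two neighbouring hulls. We store a lower line, with many points above it on each side. Such a line survives all pending deletions, and the points above it pay for branching, as in filtering search [10]. Using depth to survive deletions is also the role of shallow cuttings in [2, 9].

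We say that updates have worst-case cost $U$ if any $j$ consecutive updates cause $O(1+jU)$ I/Os. This makes sense also when $U<1$. We write $\log_B N$ for $\max(1,\log_B N)$.

Section 2 describes a static structure, Section 3 our dynamic structure, and Section 4 the improvement for smaller blocks.

## 2 The static structure

**Abstract data type.** For a point $p$ and a slope $\sigma$, let $f_p(\sigma)=y(p)-\sigma x(p)$. The point $p$ is *above* the line $y=\sigma x+\tau$ if $f_p(\sigma)>\tau$. A point *beats* $p$ at slope $\sigma$ if its value is larger than $f_p(\sigma)$. We maintain a set $P$ under the following operations:

- Insert($p$), for $p\notin P$, and Delete($p$), for $p\in P$.
- Report($L$): list the points of $P$ above the line $L$.
- Extreme($\sigma$): return a point of $P$ that maximizes $f_p(\sigma)$.

A reflected copy handles lower halfplanes. We assume general position: among all points ever inserted, no two share an $x$-coordinate and no three are collinear. A record holds $O(1)$ real numbers or pointers.

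We need a static structure that can be built in a number of I/Os polynomial in the number of *blocks*. The following is a variant of the layered structure of [1], based on $k$-hulls [11].

**Theorem 1.** *Let $t\ge2$, $q=\lceil\log_B(tB)\rceil$ and $k=4qB$. With $t^{O(1)}$ I/Os and $O(B)$ memory, a set $X$ of at most $tB$ points can be stored in $O(1+|X|/B)$ blocks so that Report takes $O(q+K/B)$ I/Os. For any slope, a list of $O(k)$ points that contains the $k$ highest can be found with $O(q)$ I/Os.*

*Proof.* We peel $X$ into layers. Let $R$ be the set that remains. If $|R|\le20k$, we store it as a list and stop.

**A convex threshold.** From each block of $R$ take a $(1/t)$-approximation for halfplanes, of size $O(t^2\log t)$ [21], found by exhaustive search in memory. Together these form a weighted sample of $t^{O(1)}$ points that counts every halfplane with error at most $B$.

Let $G(\sigma)$ be the least $\tau$ such that the sample points with $f_p(\sigma)>\tau$ weigh at most $3k$. Let $\Gamma$ be the largest convex function with $\Gamma\le G$. For large $\sigma$, $G$ follows a point near the left end of $R$, and for small $\sigma$ a point near the right end. Hence its last slope exceeds its first, and $\Gamma$ is finite. The vertices of $\Gamma$ lie on $G$, and its unbounded edges are parallel to those of $G$. Brute-force gift wrapping finds $\Gamma$ with $t^{O(1)}$ I/Os.

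A linear function that exceeds $\Gamma$ somewhere on an edge also does so at one of the two ends of that edge. At an infinite end, it eventually exceeds $G$. So for each $\sigma$, the sample weight strictly above $\Gamma(\sigma)$ is at most $6k$, while the weight on or above it exceeds $3k$. Allowing for the sampling error and two ties,
$$2k\le|\{p\in R: f_p(\sigma)>\Gamma(\sigma)\}|\le7k. \tag{1}$$

**The layer.** By convexity, the slopes with $f_p(\sigma)>\Gamma(\sigma)$ form an open interval. The next layer consists of the points whose interval is nonempty.

Divide the slope axis into *arcs* that contain between $20k$ and $41k$ interval endpoints each, using a single arc if there are fewer. Each arc stores the $O(k)$ points whose intervals meet it, and a B-tree locates arcs. The space is linear in the size of the layer. By (1), if there are several arcs, each contains at least $7k$ interval starts and at least $7k$ interval ends.

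There are at most $t$ layers, and each is built with $t^{O(1)}$ scans and sorts. The arc containing $\sigma$ in the first layer holds the $k$ highest points at slope $\sigma$.

**Reporting.** Let $L$ be $y=\sigma x+\tau$, and read the list of the arc containing $\sigma$. If fewer than $k$ of its points are above $L$, then $\tau>\Gamma(\sigma)$ by (1). In that case the list contains all points of $R$ above $L$, and we stop.

Otherwise, read the arcs to the left, up to and including the first one in which a point not above $L$ starts. Do the same to the right, with ends in place of starts. Then go on to the next layer. A point that occurs in several lists is reported only from the first one read, which can be recognized from its interval.

To see that nothing is missed, let $p$ be above $L$ with an interval ending at $e\le\sigma$, and let $p'$ start at $s\in[e,\sigma]$. The linear function $f_{p'}-f_p$ is negative just before $e$ and nonnegative at $s$. It is therefore nonnegative at $\sigma$, and $p'$ is above $L$. So the walk to the left reaches $p$. The walk to the right is symmetric.

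Each arc that a walk passes, and each layer that we pass, is paid for by $k$ reported points. The cost is $O(q+K/B)$. ∎

## 3 Our Data Structure

This section proves the following theorem.

**Theorem 2.** *There is an absolute constant $c$ such that the following holds for any constant $0<\epsilon<1$, any $B\ge2$ and $M\ge cB$. A set of $N$ points can be maintained in $O(1+N/B)$ blocks so that, in the worst case, Report takes $O(\log_B N+K/B)$ I/Os, Extreme takes $O(\log_B N)$ I/Os, and an update takes $O(B^{\epsilon-1}+(\log^cN)/B)$ I/Os.*

### 3.1 Our Approach

Until §3.6, $N$ is a fixed upper bound on the number of points. It is tight up to a constant factor and is at least a large constant. We set
$$\lambda=\lceil\log_2N\rceil,\qquad F=\max\{\lambda,\lceil B^{\epsilon/c}\rceil\},\qquad \beta=\lfloor B/F\rfloor,\qquad b=\Big\lceil\frac{\beta+1}{2F}\Big\rceil,$$
and $m=BF^4$, $\ell=F^2m$. Note that $B/(2F^2)\le b\le B$. We write $\mathrm{poly}(F)$ for $F^{O(1)}$ with an absolute exponent.

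- The points are kept in a buffered B-tree ordered by $x$, with fan-out $\Theta(F)$ and leaves of size $\Theta(\ell)$.
- Between every two consecutive children, a node keeps a line called a cut. It also keeps copies of the points above its cuts. A query follows a single child unless it has much to report.
- A batch of $b$ updates changes $\mathrm{poly}(F)$ nodes. We recompute each of them from scratch with $\mathrm{poly}(F)$ I/Os, using the cuts of its descendants.

### 3.2 Invariants

**Child count.** An internal node has between $F$ and $2F$ children, except that the root may have as few as two. The height $h$ is $O(1+\log_FN)$ and at most $\lambda$. Each node is responsible for an interval of $x$-coordinates, its *range*. A boundary between consecutive children is a *gap*. A point exactly on a gap counts as lying to its left.

**Buffers and views.** An internal node has a buffer of at most $\beta$ updates, in which opposite updates of the same point cancel. The *view* $P(v)$ of a leaf is its set of points. The view of an internal node is the union of its children's views, with its buffer applied. Thus, if $u$ is a descendant of $v$, then $P(u)$ and $P(v)$ differ in at most $h\beta\le B$ points within the range of $u$.

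**Leaf size.** A leaf has at most $9\ell/4$ points. Unless it is the only leaf, it has at least $3\ell/4$.

**Cuts.** Every gap of $v$ has a *cut*. This is a nonvertical line that has, on each side of the gap, between $m$ and $5m$ points of $P(v)$ above it. These points are its *witnesses*. In this section there are exactly $m$ on each side. The point where the cut crosses the gap is its *pivot*.

**Side sets.** The *cap* of $v$ is the set of all witnesses of its cuts, and is stored as a list. For each child $w$, the *side set* $X(v,w)$ is the part of the cap outside the range of $w$. Each side set and each leaf is stored in the structure of Theorem 1, with $t=O(\ell/B)$.

**Auxiliary information.** A leaf counts the updates applied to it since it was formed. An internal node stores the largest such counter below it.

An internal node occupies $O(F^2m/B)=O(\ell/B)$ blocks, so the total space is $O(1+N/B)$.

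A slope $\sigma$ *selects* a child of $v$ by binary search over the gaps. At a gap whose cut has slope at most $\sigma$ we discard the right side, and otherwise the left side. The cuts are blocked so that this search takes $O(1+\log_BF)$ I/Os. We call $v$ *open* for a line $L$ of slope $\sigma$ if $L$ passes strictly below one of the pivots examined by the search.

**Lemma 1.** *Let $L$ have slope $\sigma$, and let $w$ be the selected child of $v$. Let $p\in P(v)$ lie outside both the range of $w$ and the cap.*

*(a) At slope $\sigma$, the point $p$ is beaten by $m$ points of $P(v)$ that are separated from it by a gap of $v$.*

*(b) If $v$ is not open, then $p$ is not above $L$.*

*Moreover, (c) if $v$ is open, then at least $m$ points of $P(v)$ are above $L$.*

*Proof.* Consider an examined gap whose cut has slope $s$ and pivot $o$. If a point $r$ lies at signed height $d$ above the cut, then
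$$f_r(\sigma)-f_o(\sigma)=d+(\sigma-s)(x(o)-x(r)).$$
This is positive for the witnesses on the side that is kept. It is nonpositive for points on the discarded side that are not above the cut. Applying this to the gap at which $p$ was discarded gives (a) and (b). Applying it to a gap whose pivot is above $L$ gives (c). ∎

### 3.3 Updates

A *flush* starts at a node whose buffer has more than $\beta$ updates. At least $b$ of them belong to one child, since there are at most $2F$ children. We move $b$ of these to that child, and continue there if its buffer now exceeds $\beta$. Updates that reach a leaf are applied to it.

A batch of at most $b$ updates is processed by the following *round*.

1. Add the batch to the root, and flush if necessary.
2. Take a leaf with the largest counter. If it has fewer than $\ell$ points, unite it with an adjacent sibling, if it has one. If the result has more than $2\ell$ points, divide it into leaves of size between $\ell$ and $2\ell$. The resulting leaves get counter zero.
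3. Restore the child counts upwards as in a B-tree, dividing and uniting buffers together with their nodes. If the root is left with one child, hand its buffer to that child and remove it. Then, from the bottom up, flush each overfull buffer until it has at most $\beta$ updates.
4. From the bottom up, recompute all data of the nodes changed in steps 1–3 and of their ancestors.

The cuts and side sets of a node depend only on its view and its gaps. The nodes not treated in step 4 therefore remain correct.

**Buffers.** A flush leaves every node below its starting point with at most $\beta$ updates. In step 3, $O(1)$ buffers per level can be overfull, each with at most $3\beta$ updates. So a round performs $O(hF)$ flushes and delivers $O(b+h\beta)=O(B)$ updates to the leaves.

**Leaf size.** Like [12], we use the following result of Dietz and Sleator [13, Theorem 5].

**Theorem 3.** *Consider $n$ nonnegative variables, initially zero. In each round they are increased by at most $W$ in total, they may be decreased arbitrarily, and a largest one is set to zero. Then no variable ever exceeds $W(\ln n+2)$.*

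Take the leaf counters as the variables, with unused variables equal to zero. Here $n\le N$ and $W=O(B)$, so every counter is $O(B\lambda)\le\ell/4$. A leaf other than a sole leaf is formed with between $\ell$ and $2\ell$ points. The leaf size invariant follows.

**Runtime.** Step 4 treats $\mathrm{poly}(F)$ nodes. By Theorem 1 and Lemma 3 below, a round costs $\mathrm{poly}(F)$ I/Os.

To spread this cost we keep two copies of the tree, a standard device [19]. While the user issues batch $j$, one copy processes batches $j-2$ and $j-1$ at an even pace. The other copy already contains batch $j-2$. It answers the queries, with the at most $2b$ newer updates held in memory. The copies then change roles.

The worst-case update cost is $\mathrm{poly}(F)/b=O(F^c/B)$, and this defines $c$. By the choice of $F$, the cost is $O(B^{\epsilon-1}+\lambda^c/B)$.

### 3.4 Computing Cuts

We begin with an explicitly given set. This is Megiddo's two-line partition problem [18], which we solve by parametric search [17].

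**Lemma 2.** *Let a vertical line divide $n$ points into a left part with more than $i$ points and a right part with more than $j$ points. There is a unique line through one point of each part that has exactly $i$ left points and $j$ right points above it. It can be found with $O((1+n/B)\log^{O(1)}n)$ I/Os and $O(B)$ memory.*

*Proof.* Translate the vertical line to $x=0$. Let $D(\sigma)$ be the $(i+1)$st largest value $f_p(\sigma)$ on the left minus the $(j+1)$st largest value on the right. The left functions are nondecreasing and the right functions are decreasing. So $D$ is continuous, strictly increasing, and unbounded in both directions. By general position, its root $\sigma^*$ is the slope of the required line.

A *probe* evaluates $D(s)$ by sorting, and thereby compares $s$ with $\sigma^*$. We sort the points by $f_p(\sigma^*)$ using Batcher's network [4], which has $O(\log^2n)$ layers. Each comparator asks how $\sigma^*$ compares with the slope of the line through two points. We answer all questions of a layer by sorting these slopes and making a binary search with $O(\log n)$ probes. The sorted order identifies the two points on the line. ∎

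**Lemma 3.** *If the proper descendants of $v$ satisfy the invariants, then the cuts and side sets of $v$ can be computed with $\mathrm{poly}(F)$ I/Os.*

*Proof.* Fix a slope $\sigma$. Call a node *near* if it can be reached from a child of $v$ by a downward path with at most one step to a non-selected child. There are $O(F^2h^2)$ near nodes.

Let $C(\sigma)$ consist of the points of $P(v)$ that occur in the buffer of $v$, in a near leaf, or in the cap or buffer of a near node. We can compute $C(\sigma)$ with $\mathrm{poly}(F)$ I/Os, because every buffer between $v$ and a near node is among those read.

Suppose $p\in P(v)\setminus C(\sigma)$. Then $p$ is in the view, but not in the cap, of every near node on its search path, and its leaf is not near. Its path therefore leaves the selected child at two near nodes.

Lemma 1(a) gives $m$ points that beat $p$ at each of these two nodes. The two groups are disjoint, since the first lies outside the range of the lower node and the second inside it. At least $2m-2B>m$ of these points belong to $P(v)$, and all of them lie in the same child of $v$ as $p$.

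Hence, on each side of any gap of $v$, the set $C(\sigma)$ contains every point that is beaten by at most $m$ points of that side.

Now fix a gap, and define $D$ and $\sigma^*$ for $P(v)$ with $i=j=m$. Both sides have enough points, by the leaf size invariant. We can probe any slope $s$ by computing $C(s)$. The near nodes for $\sigma^*$ are determined by comparing $\sigma^*$ with the slopes of $\mathrm{poly}(F)$ cuts, at one probe each. This gives us $C(\sigma^*)$.

The function $D$ of the set $C(\sigma^*)$ also vanishes at $\sigma^*$. So Lemma 2, applied to this set, yields the cut, and the set contains all its witnesses. Since $\log B=O(F)$, this step costs $\mathrm{poly}(F)$ I/Os. We do this for every gap and then apply Theorem 1. ∎

### 3.5 Queries

The *traversal* from $v$ for a line $L$ is a depth-first search. It visits all children of an open node, and only the selected child of any other node. It lists the points above $L$ in the following sets:

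- at an open node, the buffer;
- at any other internal node $u$ with selected child $w$, the side set $X(u,w)$ and the part of the buffer in the range of $w$;
- at a leaf, all its points.

**Lemma 4.** *Let $K$ points of $P(v)$ be above $L$.*

*(a) The traversal visits at most $(h+1)(1+4FhK/m)$ nodes.*

*(b) These $K$ points are exactly the points listed an odd number of times.*

*Proof.* By Lemma 1(c), an open node has at least $m-h\beta\ge m/2$ of the $K$ points in its range. Nodes at the same depth have disjoint ranges, so at most $2K/m$ of them are open. The number of visited nodes thus grows by at most $4FK/m$ from one depth to the next. This gives (a).

Part (b) follows by induction from the leaves. Within the range of a visited child, the view of a node is the symmetric difference of its buffer and the child's view. Outside the ranges of the visited children, Lemma 1(b) shows that the points above $L$ are those of the side set. ∎

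**Reporting.** We treat the updates held in memory as one more buffer, above the root, and run the traversal. The buffer entries listed along the current path number at most $3B$, and we keep them in memory.

A point is listed at most once from a side set or leaf, and this happens after all its occurrences in buffers. So we can cancel pairs as they appear. The surviving entries of a buffer are output when the traversal leaves its node.

Every point read from a side set or leaf is either output or cancelled by a buffer entry. Each visited node therefore costs $O(q)$ I/Os in addition to the output, where $q=O(\log_BF)$ because $F\ge B^{\epsilon/c}$. We have $(h+1)q=O(\log_BN)$ and $Fh^2q=O(F^4)=O(m/B)$. By Lemma 4, the total is $O(\log_BN+K/B)$.

**Extreme points.** We follow the selected children from the root to a leaf. The candidates are the buffered insertions on this path, and the $k\ge4B$ highest points of the leaf and of each side set $X(u,w)$ along the path. We return the best candidate that is not deleted by an update above it.

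Suppose an extreme point occurs in no buffer on the path. Then either it lies in the leaf, or it leaves the path at some node $u$ and belongs to $P(u)$. In the second case it must be in the cap of $u$. Otherwise Lemma 1(a) would give $m$ points that beat it, of which at most $3B<m$ have been deleted.

At most $3B$ points of any side set or leaf on the path have been deleted. So an extreme point is among the candidates. The cost is $O((h+1)q)=O(\log_BN)$.

### 3.6 Rebuilding

When the number of points has changed by a constant factor, we start a new instance with a new value of $N$, by global rebuilding [19].

We sweep the old instance from left to right. In each round we read the next $\Theta(b)$ records, from a leaf and the buffers above it, and insert the live points among them into the new instance. User updates that fall behind the sweep are sent to both instances.

There are $O(N)$ records. With suitable constants, the sweep ends before the size has changed by more than a small constant fraction. The old blocks are then released gradually. All costs increase by a constant factor, which completes the proof of Theorem 2.

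## 4 Smaller Blocks

**Theorem 4.** *For any constants $0<\epsilon<1$ and $\gamma>0$ there is a constant $c'$ such that, if $B\ge\log^\gamma N$ and $M\ge c'B\log_BN$, then the space and query bounds of Theorem 2 hold with worst-case update cost $O(\frac1{B^{1-\epsilon}}\log_BN)$.*

If $B^\epsilon\ge\lambda^c$, or if $N$ is bounded by a constant, Theorem 2 already gives this. So we assume that $B$ and $\lambda$ are large and polynomially related. We can no longer afford to recompute a node after every batch. Instead we make the cuts much deeper and let them wear out slowly.

### 4.1 Invariants

Let $\eta=\epsilon/3$, and set
$$F=\lceil B^\eta\rceil,\qquad \beta=\lceil B^{1-\eta}\rceil,\qquad m=B^a,\qquad \ell=\lambda Bm,$$
where $a$ is a large integer constant. We define $b$ as before, so $b=\Theta(B^{1-2\eta})$.

Call a quantity *moderate* if it is $B^{O(1)}$ with an exponent that does not depend on $a$. For example, $F$, $h=O(\log_BN)$ and $\ell/m$ are moderate. We choose $a$ last, so that $m/B$ exceeds each of the finitely many moderate quantities below.

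We keep the invariants of §3.2, with two changes:

- Views now differ in up to $h\beta\le m/2$ points. Lemmas 1 and 4 remain valid.
- Each side set and each leaf is stored in the *dynamic* structure of Theorem 2, with $\eta$ in place of $\epsilon$. The cap is not stored separately.

These sets have $B^{O(1)}$ points. So an update to one of them costs $O(B^{\eta-1})$ I/Os, and a query costs $O(1+K/B)$. Between uses, the memory of such a structure is saved in $O(1)$ blocks.

Each of these sets starts empty and receives $O(\ell)$ updates before it is replaced. Let $J=2F(h+1)(1+40Fh)$, which is moderate. Each set also carries the following summary.

**Lemma 5.** *At a cost of $O(B^{\eta-1})$ I/Os per update, we can maintain a moderate number of points with signed weights that count the set in any halfplane with error at most $m/(20J)$.*

*Proof.* Divide the updates into chunks of $s=\lfloor m/(80J)\rfloor$. We process each chunk during the next $s$ updates, so at most $2s$ updates are unprocessed at any time.

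Cancel opposite updates within the chunk. Then treat its insertions and its deletions separately, using Willard's partition [22]. A vertical median line and a line from Lemma 2 divide a set into four open quadrants, each holding at most a quarter of it. Recurse to depth $d$.

Keep one point from each final cell, weighted by the number of points in the cell. Also keep the $O(4^d)$ points on dividing lines, with weight one. Deletions get negative weights.

A line misses one of any four quadrants, so it meets at most $3^d$ final cells. The total error is therefore at most $2s+(3/4)^d\cdot O(\ell)$. This is small enough for some $d$ with $4^d$ moderate, and the number of chunks is moderate too. By Lemma 2, a chunk costs $(4^d+s/B)\log^{O(1)}B=O(sB^{\eta-1})$ I/Os. ∎

### 4.2 Computing Cuts

**Lemma 6.** *Suppose the proper descendants of $v$ satisfy the invariants. With $O(mB^{3\eta-1})$ I/Os and $O(B)$ memory, we can compute cuts for $v$ with between $2m$ and $4m$ witnesses on each side, and build their side sets.*

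*Proof.* Fix a gap. We first show how to estimate the numbers $n_L$ and $n_R$ of points of $P(v)$ above a line, to the left and to the right of the gap.

Run the traversal from each child of $v$, evaluating summaries instead of listing points, and ignoring buffers. Abort if a traversal exceeds the bound of Lemma 4(a) for $K=10m$; in that case $n_L+n_R>9m$. Otherwise at most $J$ nodes are visited. By Lemma 4(b), each estimate has error at most $m/20+(J+1)\beta\le m/10$. The whole test takes a moderate number of steps.

We now use parametric search [17] twice, in the following form. Suppose a $T$-step procedure uses its real input only in comparisons, and either accepts or correctly reports on which side of an unknown value $s^*$ the input lies. Then an accepted input can be found in $O(T^2)$ steps.

To do so, simulate the procedure on $s^*$, and resolve each comparison by running the procedure on the number being compared. If none of these runs accepts, the simulation itself must accept. So does every input in the open interval consistent with its comparisons.

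*Finding the intercept.* Fix a slope $\sigma$, and let $\tau^*$ be the $(6m+1)$st largest value $f_p(\sigma)$ in $P(v)$. Accept an intercept $\tau$ if the two estimates sum to a value in $[5.5m,6.5m]$. A larger sum or an abort implies $\tau<\tau^*$, and a smaller sum implies $\tau>\tau^*$. So we find an accepted intercept in a moderate number of steps. All intercepts tried can be taken to be linear functions of $\sigma$, so this search uses $\sigma$ only in comparisons.

*Finding the slope.* Let $z^*$ be the line of Lemma 2 for $P(v)$ with $i=j=3m$. Given $\sigma$, find an accepted intercept, which defines a line $L$. Accept $\sigma$ if both estimates lie in $[2.1m,3.9m]$. Then $L$ is a cut of the required kind.

Otherwise one estimate exceeds $3.4m$ and the other is below $2.6m$. Say $n_L>3m>n_R$. Some left point is then above $L$ but not above $z^*$, and some right point is above $z^*$ but not above $L$. Hence $\sigma$ exceeds the slope of $z^*$. The other case is symmetric. So the second search finds a cut in a moderate number of steps.

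To list the witnesses, run the traversals from the children of $v$. Sort the $O(m)$ listed points together with the entries of the buffer of $v$ that are above the cut, and keep the points that occur an odd number of times.

Finally we build at most $2F$ side sets, by $O(Fm)$ insertions each. This costs $O(F^2mB^{\eta-1})$ I/Os and dominates the total. ∎

### 4.3 Updates

Step 1 of §3.3 is still performed for every batch. When a batch arrives at a node, we apply it to the leaf or to the relevant side sets. This takes $O(F)$ I/Os.

**Renewing cuts.** Each internal node divides its arriving batches into *phases* of $\lfloor m/(4b)\rfloor$ batches. At the start of a phase it begins the computation of Lemma 6, on a snapshot of its subtree taken at the end of the current flush.

Each arriving batch advances the computation by $O(B^\eta)$ I/Os, which completes it by the middle of the phase. In the second half, the batches of the phase are replayed on the new side sets, two per arrival. At the end of the phase the new cuts and side sets replace the old ones.

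A cut is discarded at most two phases after its snapshot. In that time fewer than $m$ updates arrive at its node. So it always has between $m$ and $5m$ witnesses on each side.

**Snapshots.** We use the fat-node method [14] on blocks. Each node has its own address space of $O(\ell/B)$ blocks. Before a block is overwritten, we save its old version and its time interval in a B-tree belonging to the node. These B-trees will have size $B^{O(1)}$, so reading a block of a snapshot takes $O(1)$ I/Os.

An old version is *needed* if its interval contains the snapshot time of a computation running at the node or at an ancestor. A flush collects these at most $h$ times on its way down. A version that is no longer needed never becomes needed again.

One snapshot needs $O((m/b)B^\eta)$ old versions at a given node, because it lasts for only one phase of its owner. So at most $Z=O(hmB^{3\eta-1})=O(\ell/B)$ versions are needed at a node at any time.

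We also keep the old versions of a node in a queue. With each write we examine the first two. We delete those that are not needed and move the others to the back. A pass through a queue of length $Q$ leaves at most $Z+\lceil Q/2\rceil$ entries, so the length stays $O(Z)$. The total space remains linear.

**Leaf size.** We perform steps 2 and 3 only once per $R=\Theta(\ell/\lambda)$ updates. Between two such repairs the leaves receive at most $R+O(h\beta)\le2R$ updates. With a small enough constant in $R$, Theorem 3 again bounds the counters by $\ell/4$.

During a repair, we cancel the computations at the $O(h)$ nodes that are new, have new children, or are ancestors of such nodes. The flushes of step 3 treat all other nodes as usual. We then build the new leaves by insertions. Finally we apply Lemma 6 to the affected internal nodes from the bottom up, and start a new phase at each.

A repair costs $O(\ell B^{\eta-1}+hmB^{3\eta-1})=O(\ell B^{\eta-1})$ I/Os.

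**Runtime.** A batch of $b$ updates costs $O((h+1)B^\eta)$ I/Os, which is $O(B^{\epsilon-1}\log_BN)$ per update. Repairs add $O(\lambda B^{\eta-1})$ per update. This is smaller, since $\lambda=O(\log B\cdot\log_BN)$.

We spread the cost of the batches with two copies, as in §3.3. For a repair, both copies are brought up to date and repaired.

To spread the repairs as well, we keep two such pairs, which change roles every $R/2$ updates. One pair serves the user. The other performs its repair during the first half of the period, and catches up from a log at double speed during the second half. Each pair is thus repaired once per $R$ updates.

Rebuilding works as in §3.6. The next $O(b)$ points of a leaf can be read from its structure with $O(B^\eta)$ I/Os.

### 4.4 Queries

Reporting is unchanged. The buffers of a path fit in memory, each visited node costs $O(1)$ I/Os in addition to its output, and $m\ge BFh^2$. Lemma 4 gives $O(\log_BN+K/B)$.

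For Extreme we follow the selected path as before. At each side set, and at the leaf, we first delete the points that the updates above it have removed. We then ask its structure for an extreme point. The blocks written by these deletions are kept in memory and forgotten afterwards, so the query changes nothing.

The sets along the path have disjoint $x$-ranges. So at most $h\beta+2b$ deletions are made in total, at a cost of $O(h+1)$ I/Os and as many blocks of memory. Correctness follows as in §3.5, because $h\beta+2b<m$. This completes the proof of Theorem 4.

***Remark.*** Theorem 2 evaluates only polynomials of bounded degree in the input coordinates. Theorem 4 uses exact real arithmetic, since a new cut may be defined in terms of older ones. We leave open whether the update bound of Theorem 4 can be achieved when $B=\log^{o(1)}N$.
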